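\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\LI}{\mathcal L}
\newcommand{\Mp}{\mathrm{M}^+}
\newcommand{\Mm}{\mathrm{M}^-}

\title{A short proof of the regularity estimates for fully nonlinear
integro-differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Harnack inequality and the interior $C^\alpha$ and
$C^{1,\alpha}$ estimates of Caffarelli and Silvestre, with constants that stay
bounded as the order of the equation tends to two. We touch the logarithm of a
supersolution with cusps whose tips are held at a fixed level and whose amplitude
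varies. This bounds the measure of a superlevel set directly by the measure of a
band around that level. No ABP estimate, barrier lemma or iteration over scales is
needed to obtain the weak Harnack inequality.
\end{abstract}

\section{Introduction}

The generator of a symmetric jump process is an operator of the form
\begin{equation}\label{e:linear}
Lu(x)=\int_{\R^n}\big(u(x+h)+u(x-h)-2u(x)\big)K(h)\dd h .
\end{equation}
When the kernel is chosen by a controller, or by two competing players, the value
function solves a nonlinear equation such as $\inf_i\sup_j L_{ij}u=0$. We are
concerned with kernels comparable to $(2-\sigma)|h|^{-n-\sigma}$, where
$0<\sigma<2$. Second order uniformly elliptic equations arise from these as
$\sigma\to2$, so an estimate that is uniform in $\sigma$ is a nonlocal version of
the theorem of Krylov and Safonov \cite{KS}.

Caffarelli and Silvestre \cite{CS} were the first to obtain such estimates. In this
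paper we give a simpler proof of their main results, with the same hypotheses and
the same uniformity in $\sigma$. These are
\begin{itemize}
\item The H\"older estimate for equations with rough kernels (Theorem \ref{t:holder}).
\item The Harnack inequality for the same equations (Theorem \ref{t:harnack}).
\item The $C^{1,\alpha}$ estimate for translation invariant equations
(Theorem \ref{t:c1a}).
\end{itemize}
All three rest on the weak Harnack inequality (Theorem \ref{t:weak}), which is where
the difficulty lies.

For $\sigma$ away from $2$ there are short arguments, probabilistic \cite{BL} and
analytic \cite{S}, but their constants degenerate in the limit. The uniform proof in
\cite{CS} follows the three stages of the second order theory \cite{CC}. An ABP
estimate, which here involves a concave envelope and a stopping time on cubes, gives
a bound in measure. A barrier localizes that bound. Finally it is applied at every
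scale of a Calder\'on--Zygmund decomposition. Schwab and Silvestre \cite{SS}
replaced the envelope by an inf-convolution, and treated parabolic equations with
much more general kernels than ours, while keeping the three stages. For second order
equations, Mooney \cite{M} and Sen \cite{Sen} avoid the covering argument by applying
the area formula to contact sets of paraboloids. That uses the pointwise bound for
the Hessian at a contact point, which a nonlocal equation does not provide. The
recent entropy method explained in \cite{LMMNSZ} is a new approach to the first
stage for differential equations.

Our argument replaces the three stages by one. Let $u\ge1$ be a supersolution, fix a
large level $t$, and put $g=t-\log u$. For each $x$ with $g(x)<0$, let $y$ be a point
where
\[
\frac{g(y)}{|y-x|^\beta}
\]
is largest, $\beta$ being a fixed small exponent. The equation, used once at $y$,
tells us two things. First, $0<g(y)\le C$, so $y$ lies in a band around the level
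$t$. Second, $g$ agrees with the touching cusp to second order, on average, in some
ball around $y$. If $g$ were smooth we could recover the tip from the contact point by
$x=y-\beta g\nabla g/|\nabla g|^2$, and a second order bound would say that this map
has bounded derivative. A finite difference version of this observation gives,
up to a small enlargement of the domain,
\[
|\{\log u>t\}|\le C\,|\{|\log u-t|<C\}| ,
\]
and the weak Harnack inequality follows at once. The only result from measure theory
that enters, besides the basic ones, is Vitali's covering lemma. The equation is never
regularized or localized, and all orders $\sigma\in[\sigma_0,2)$ are treated together.

Several ingredients have earlier sources. Comparing the vertices of test functions
with their contact points is due to Cabr\'e \cite{Ca} and Savin \cite{Sa}. Imbert and
Silvestre \cite{IS} used cusps for this purpose, sliding a fixed cusp vertically. The
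logarithm of a supersolution goes back to Moser \cite{Mo}, and the wish to treat a
whole level set at once comes from \cite{M}. Lemma \ref{l:contact} is an integrated
form of the selection of a good ring in \cite{CS}. What we believe to be new is the
family of cusps with fixed tips and variable amplitude, and its use in Lemmas
\ref{l:one}, \ref{l:two} and \ref{l:level}. The deduction of the three theorems from
the weak Harnack inequality follows known lines \cite{CC,S,CS}. We include it in full,
so that no result of \cite{CS} is assumed.

The paper is organized as follows. Section \ref{s:def} fixes the definitions. Section
\ref{s:diff} contains a standard lemma on differences of solutions, needed only for
the $C^{1,\alpha}$ estimate. In section \ref{s:contact} we record what the equation
says at a contact point. We study the cusps in section \ref{s:cusps} and prove the
weak Harnack inequality in section \ref{s:point}. The last three sections contain the
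H\"older estimate, the Harnack inequality and the $C^{1,\alpha}$ estimate.

\section{Definitions}\label{s:def}

Throughout, $0<\lambda\le\Lambda$ and $0<\sigma_0\le\sigma<2$. A constant is
\emph{universal} if it depends only on $n$, $\lambda$, $\Lambda$ and $\sigma_0$.
Unless we say otherwise, $C$ and $c$ are positive universal constants. All functions
are Borel and integrable against $(1+|z|)^{-n-\sigma}$. Right hand sides $C_0$ are
nonnegative constants. We write $\delta(u,x,h)=u(x+h)+u(x-h)-2u(x)$.

Let $\LI_0$ be the class of operators \eqref{e:linear} whose kernels are even and
satisfy
\[
(2-\sigma)\lambda|h|^{-n-\sigma}\le K(h)\le(2-\sigma)\Lambda|h|^{-n-\sigma}.
\]
For $\LI\subset\LI_0$ we set $\Mp_\LI u=\sup_{L\in\LI}Lu$ and
$\Mm_\LI u=\inf_{L\in\LI}Lu$, and we omit the subscript when $\LI=\LI_0$. Thus
\[
\Mm u(x)=(2-\sigma)\int_{\R^n}
\frac{\lambda\,\delta(u,x,h)^+-\Lambda\,\delta(u,x,h)^-}{|h|^{n+\sigma}}\dd h,
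\qquad \Mp u=-\Mm(-u).
\]
These two operators commute with translations and are homogeneous of order $\sigma$
under dilations. Integration in polar coordinates shows that, for
$0\le\beta\le\sigma_0/2$,
\begin{equation}\label{e:bound}
|\delta(\varphi,x,h)|\le A\min(|h|^2,|h|^\beta)\ \text{ for all } h
\quad\Longrightarrow\quad |\mathrm M^\pm\varphi(x)|\le CA .
\end{equation}

\begin{definition}
An operator $I$ is \emph{elliptic with respect to $\LI$} if it commutes with
translations, $Iu(x)$ is defined for every bounded $u$ that is $C^2$ near $x$, and any
two such functions satisfy
\[
\Mm_\LI(u-v)(x)\le Iu(x)-Iv(x)\le\Mp_\LI(u-v)(x).
\]
\end{definition}

\begin{definition}
Let $u$ be lower semicontinuous in an open set $\Omega$. Suppose that
$\overline B_\rho(x)\subset\Omega$ and that $\varphi\in C^2(\overline B_\rho(x))$
satisfies $\varphi\le u$, with equality at $x$. The corresponding \emph{test function}
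$v$ equals $\varphi$ in $B_\rho(x)$ and $u$ elsewhere. We write $Iu\le C_0$ in $\Omega$
if $Iv(x)\le C_0$ for every test function. For $u$ upper semicontinuous, $Iu\ge-C_0$
is defined by touching from above. The same definitions apply to $\mathrm M^\pm_\LI$.
\end{definition}

It makes no difference to require strict contact, as one sees by adding to $\varphi$ a
small multiple of $\mp|z-x|^2$. A function that satisfies inequalities of both kinds
is continuous in $\Omega$.

\begin{remark}\label{r:tail}
Suppose that $w=0$ in $\Omega$ and that $|Lw|\le A$ in $\Omega$ for all $L\in\LI$.
Adding $w$ to $u$ adds $w$ to each test function. Hence $\Mm_\LI u\le C_0$ in $\Omega$
implies $\Mm_\LI(u+w)\le C_0+A$ in $\Omega$, and likewise for $\Mp_\LI u\ge -C_0$. For
$x\in\Omega$ we always have
\[
|Lw(x)|\le 2\Lambda(2-\sigma)\int_{\R^n}|w(z)|\,|z-x|^{-n-\sigma}\dd z .
\]
\end{remark}

\section{Differences of solutions}\label{s:diff}

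The next lemma is proved by the usual doubling of variables (see \cite{BI}). It is
used only in section \ref{s:c1a}.

\begin{lemma}\label{l:diff}
Let $I$ be elliptic with respect to $\LI\subset\LI_0$, and let $u$ and $v$ be bounded
functions with $Iu=Iv=0$ in $\Omega$. Then $\Mp_\LI(u-v)\ge0$ and $\Mm_\LI(u-v)\le0$
in $\Omega$.
\end{lemma}

\begin{proof}
By symmetry it suffices to prove the first inequality. Let $\varphi$ touch $u-v$
strictly from above at $x_0$ in $\overline B_\rho(x_0)\subset\Omega$. Let $(x_j,y_j)$
maximize
\[
u(x)-v(y)-\varphi(x)-j|x-y|^2
\]
over $x,y\in\overline B_\rho(x_0)$. Then $x_j,y_j\to x_0$, and we may assume that both
lie in $B_{\rho/2}(x_0)$. Put $W_j(h)=u(x_j+h)-v(y_j+h)$ and
\[
\Delta_j(h)=\begin{cases}\delta(\varphi,x_j,h)&\text{if }|h|<\rho/2,\\
\delta(W_j,0,h)&\text{if }|h|\ge\rho/2.\end{cases}
\]
Moving both variables by $\pm h$ shows that $\delta(W_j,0,h)\le\Delta_j(h)$ for all $h$.

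Moving one variable at a time shows that $u$ is touched from above at $x_j$, and $v$
from below at $y_j$, by $C^2$ functions. Let $U$ and $V$ be the resulting test
functions for balls of radius $s<\rho/2$, and let $Z=U(x_j+\cdot)-V(y_j+\cdot)$. Then
\[
0\le IU(x_j)-IV(y_j)\le\Mp_\LI Z(0).
\]
The difference $\delta(Z,0,h)$ equals $\delta(W_j,0,h)$ for $|h|\ge s$, and is
$O(|h|^2)$ for $|h|<s$ with a constant independent of $s$. Letting $s\to0$ we get
$\sup_K\int\Delta_jK\ge0$, the supremum being over the kernels of $\LI$.

As $j\to\infty$, $\Delta_j$ converges in $L^1(|h|^{-n-\sigma}\dd h)$ to the function
$\Delta$ that equals $\delta(\varphi,x_0,h)$ for $|h|<\rho/2$ and $\delta(u-v,x_0,h)$
otherwise. In the first region this is dominated convergence. In the second it
follows from the boundedness of $u$ and $v$ and the continuity of translations in
$L^1_{\mathrm{loc}}$. So $\sup_K\int\Delta K\ge0$. This finishes the proof, because
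$\Delta$ is at most the second difference at $x_0$ of the test function built from
$\varphi$.
\end{proof}

\section{Contact points}\label{s:contact}

A supersolution cannot separate quickly from a function that touches it from below.
This is the only way in which we use the equation to prove the weak Harnack
inequality.

\begin{lemma}\label{l:contact}
Let $\Mm u\le C_0$ in $\Omega$. Suppose that $\varphi\le u$ in $\R^n$, with equality at
$y\in\Omega$, and that $\varphi$ is $C^2$ near $y$. Let $A=C_0-\Mm\varphi(y)$. Then
\begin{equation}\label{e:gap}
(2-\sigma)\int_{\R^n}\frac{(u-\varphi)(z)}{|z-y|^{n+\sigma}}\dd z\le\frac A{2\lambda}.
\end{equation}
Moreover, for every $d>0$ there is an $r\in(0,d)$ such that
\begin{equation}\label{e:ball}
\int_{B_r(y)}(u-\varphi)\dd z\le\frac A{2\lambda}\,d^{\sigma-2}\,r^{n+2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $v$ be the test function equal to $\varphi$ in a small ball $B_s(y)$. Since
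$v-\varphi$ is nonnegative and vanishes in that ball,
\[
C_0\ge\Mm v(y)\ge\Mm\varphi(y)
+2\lambda(2-\sigma)\int_{|z-y|\ge s}\frac{(u-\varphi)(z)}{|z-y|^{n+\sigma}}\dd z .
\]
Letting $s\to0$ gives \eqref{e:gap}. By Fubini's theorem and \eqref{e:gap},
\[
\int_0^d\Big(r^{-n-2}\int_{B_r(y)}(u-\varphi)\dd z\Big)(2-\sigma)r^{1-\sigma}\dd r
\le\frac A{2\lambda}.
\]
The measure $(2-\sigma)r^{1-\sigma}\dd r$ has mass $d^{2-\sigma}$ on $(0,d)$, so
\eqref{e:ball} holds for some $r$.
\end{proof}

\section{A family of cusps}\label{s:cusps}

In this section we assume that
\begin{equation}\label{e:norm}
u\ge1\ \text{ in }\R^n,\qquad \Mm u\le1\ \text{ in }B_6,\qquad
u(x_0)\le2\ \text{ for some }x_0\in B_1 .
\end{equation}
Let $\beta=\sigma_0/4$, so that $0<\beta<1/2$. Choose a universal $t_0\ge2$ such that
\[
3^{-\beta}(t-1)>\max(4^{-\beta}t,\ t/2)\qquad\text{for all }t\ge t_0 .
\]
We fix $t\ge t_0$ and put $g=t-\log u$. Then $g$ is upper semicontinuous in $B_6$,
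$g\le t$ in $\R^n$, and $g(x_0)\ge t-1$.

Let $x\in B_2$ be a point where $g(x)<0$. The quotient $g(z)/|z-x|^\beta$ is negative
near $x$, at most $4^{-\beta}t$ outside $B_4(x)$, and at least $3^{-\beta}(t-1)$ at
$z=x_0$. So it attains its maximum $a$ over $\R^n\setminus\{x\}$ at some point
$y\in B_4(x)\subset B_6$, and $a\ge t/2\ge1$. We write
\[
\psi(z)=a|z-x|^\beta,\qquad d=|y-x|,\qquad \kappa=g(y)=ad^\beta .
\]
The cusp $\psi$ lies above $g$ in all of $\R^n$ and touches it at $y$. We add a
subscript $x$ to these objects when several tips are involved.

\begin{lemma}\label{l:one}
We have $\kappa\le C$ and $d\le Ct^{-2}$. Moreover, there is an $r\in(0,d)$ such that
the set
\[
G=\{z\in B_r(y):\ \psi(z)-g(z)\le C_1\kappa\,r^2/d^2\}
\]
fills at least half of every ball of radius $r/10$ contained in $B_r(y)$. Here $C_1$
is universal.
\end{lemma}

\begin{proof}
Let $\varphi=u(y)(1+\kappa-\psi)$. We have $u=u(y)e^{\kappa-g}$ and
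$\kappa-g\ge\kappa-\psi$. The inequality $e^s\ge1+s+\frac12(s^+)^2$ therefore gives
\[
\frac{u-\varphi}{u(y)}\ge(\psi-g)+\frac12\big((\kappa-\psi)^+\big)^2\ge0 ,
\]
and $\varphi$ touches $u$ from below at $y$. By scaling, and by \eqref{e:bound} applied
to $|z|^\beta$ at a unit vector,
\[
-\Mm\varphi(y)=u(y)\,\Mp\psi(y)\le Cu(y)\,\kappa\,d^{-\sigma}.
\]
The right hand side $C_0=1$ obeys the same bound, because $u(y)\ge1$ and
$d^\sigma\le16d^\beta\le16\kappa$. Thus Lemma \ref{l:contact} provides an $r\in(0,d)$
with
\begin{equation}\label{e:key}
\int_{B_r(y)}(\psi-g)\dd z+\frac12\int_{B_r(y)}\big((\kappa-\psi)^+\big)^2\dd z
\le C\kappa\,\frac{r^{n+2}}{d^2}.
\end{equation}

The bound for the first integral and Chebyshev's inequality give
$|B_r(y)\setminus G|\le\frac12|B_{r/10}|$ if $C_1$ is large, which is the statement
about $G$.

For the second integral, consider the ball of radius $r/4$ centered at
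$y+\frac r{2d}(x-y)$. It lies in $B_r(y)$. On it $|z-x|\le d-r/4$, and so
$\kappa-\psi\ge\beta\kappa r/(4d)$. The second integral is therefore at least
$c\kappa^2r^{n+2}/d^2$, and \eqref{e:key} forces $\kappa\le C$. Finally,
$d=(\kappa/a)^{1/\beta}\le(C/t)^{1/\beta}\le Ct^{-2}$.
\end{proof}

We now show that cusps with nearby contact points have nearby tips. The reason is that
$\nabla\log\psi(z)=\beta(z-x)/|z-x|^2$ does not involve the amplitude and determines
the tip.

\begin{lemma}\label{l:two}
There is a universal $S\ge4$ with the following property. Let $x,x'\in B_2\cap\{g<0\}$,
and write $y=y_x$, $r=r_x$ and $y'=y_{x'}$. If $y'\in B_{r/2}(y)$ and neither $x$ nor
$x'$ belongs to $B_{Sr}(y)$, then $|x-x'|\le Cr$.
\end{lemma}

\begin{proof}
The constants $C$ below do not depend on $S$. Let $d=d_x$, $\kappa=\kappa_x$, and
\[
p=y'-x,\qquad p'=y'-x',\qquad m=\min(|p|,|p'|).
\]
Then $d\ge Sr$ and $(S-1)r\le m\le2d$. Consider
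\[
f=\log\psi_x-\log\psi_{x'} .
\]
Every point of $B_r(y)$ is at distance at least $m-3r/2\ge m/2$ from both tips. Hence
$|D^2f|\le C/m^2$ in $B_r(y)$.

Since $\psi_x(y')\ge g(y')=\psi_{x'}(y')$, we have $f(y')\ge0$. On the other hand,
$\psi_x\ge\kappa/2$ in $B_r(y)$, so that
\[
\psi_{x'}\ge g\ge\big(1-2C_1r^2/d^2\big)\psi_x\qquad\text{in }G_x .
\]
If $S^2\ge4C_1$, this gives $f\le4C_1r^2/d^2\le Cr^2/m^2$ in $G_x$.

Let $\nu$ be a unit vector with $\nabla f(y')=|\nabla f(y')|\nu$. The ball
$B_{r/10}(y'+r\nu/4)$ lies in $B_r(y)$, so it contains a point $z$ of $G_x$. By Taylor's
formula,
\[
\frac r{10}|\nabla f(y')|\le\nabla f(y')\cdot(z-y')
\le f(z)-f(y')+C\frac{r^2}{m^2}\le C\frac{r^2}{m^2}.
\]
We can also compute this gradient exactly:
\[
|\nabla f(y')|=\beta\left|\frac p{|p|^2}-\frac{p'}{|p'|^2}\right|
=\beta\,\frac{|x-x'|}{|p|\,|p'|}\ge\beta\,\frac{|x-x'|}{m\,(m+|x-x'|)} .
\]
Comparing the two, we obtain
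\[
|x-x'|\le Cr+C\frac rm|x-x'|\le Cr+\frac C{S-1}|x-x'| .
\]
For $S$ large the last term is absorbed by the left hand side.
\end{proof}

\section{Point estimates}\label{s:point}

We recall Vitali's lemma: every family of balls with bounded radii has a countable
disjoint subfamily whose fivefold dilates cover the union of the whole family.

\begin{lemma}\label{l:level}
There is a universal $N\ge t_0$ such that, if $u$ satisfies \eqref{e:norm}, $t\ge N$ and
$0<R\le2$, then
\[
|\{\log u>t\}\cap B_R|\le C\,\big|\{|\log u-t|<N\}\cap B_{R+Nt^{-2}}\big| .
\]
\end{lemma}

\begin{proof}
Call the set on the left $E$ and the one on the right $F$. We apply section
\ref{s:cusps} to each $x\in E$. On $G_x$ we have $-C_1\kappa_x\le g\le2\kappa_x$ and
$|z-x|<2d_x$. By Lemma \ref{l:one}, $G_x\subset F$ if $N$ is large. So $F$ fills at
least half of each ball $B_{r_x/10}(y_x)$, and consequently
\begin{equation}\label{e:sum}
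\sum_i r_{x_i}^n\le C|F|\qquad\text{whenever the balls }B_{r_{x_i}/10}(y_{x_i})
\text{ are disjoint.}
\end{equation}

Let $E^*=\bigcup_{x\in E}B_{Sr_x}(y_x)$. Vitali's lemma for these balls, together with
\eqref{e:sum}, gives $|E^*|\le C|F|$.

For the remaining points, apply Vitali's lemma to the balls $B_{r_x/10}(y_x)$ with
$x\in E\setminus E^*$, and let $x_i$ be the tips of the selected balls. If
$x'\in E\setminus E^*$, then $y_{x'}\in B_{r_{x_i}/2}(y_{x_i})$ for some $i$. Neither
$x_i$ nor $x'$ lies in $B_{Sr_{x_i}}(y_{x_i})$, since this ball is part of $E^*$. Lemma
\ref{l:two} gives $|x'-x_i|\le Cr_{x_i}$. Therefore
$|E\setminus E^*|\le C\sum_i r_{x_i}^n\le C|F|$.
\end{proof}

\begin{thm}[Weak Harnack inequality]\label{t:weak}
There is a universal $\eps\in(0,1]$ such that, if $u\ge0$ in $\R^n$ and $\Mm u\le C_0$
in $B_{6\rho}$, then
\[
|\{u>s\}\cap B_\rho|\le C\rho^n\Big(\inf_{B_\rho}u+C_0\rho^\sigma\Big)^\eps s^{-\eps}
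\qquad\text{for all }s>0 .
\]
\end{thm}

\begin{proof}
By scaling we take $\rho=1$. For any $b>\inf_{B_1}u+C_0$, the function $1+u/b$ satisfies
\eqref{e:norm}. So it is enough to prove that $|\{u>s\}\cap B_1|\le Cs^{-\eps}$ under
\eqref{e:norm}. For $k\ge1$ let
\[
E_k=\{\log u>2Nk\}\cap B_{1+1/k}.
\]
We use Lemma \ref{l:level} with $t=(2k+1)N$ and $R=1+\frac1{k+1}$. Its left hand set
contains $E_{k+1}$. Since $Nt^{-2}\le\frac1k-\frac1{k+1}$, its right hand set is
contained in $E_k\setminus E_{k+1}$. Thus $|E_{k+1}|\le C(|E_k|-|E_{k+1}|)$, and
\[
|\{u>e^{2Nk}\}\cap B_1|\le|E_k|\le\Big(\frac C{C+1}\Big)^{k-1}|B_2| .\qedhere
\]
\end{proof}

\begin{remark}
The ratio $6$ is not important. If $u\ge0$ and $\Mm u\le C_0$ in $B_2$, the theorem gives
$\inf_{B_{1/6}(x')}u\le C(\inf_{B_{1/6}(x)}u+C_0)$ for $x,x'\in B_1$ with
$|x-x'|\le1/12$. Iterating this from the origin and covering $B_1$ by a fixed number of
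balls, we get the form stated in \cite{CS}, namely
$|\{u>s\}\cap B_1|\le C(u(0)+C_0)^\eps s^{-\eps}$.
\end{remark}

\section{H\"older estimates}

\begin{thm}\label{t:holder}
There is a universal $\alpha\in(0,1)$ such that, if $u$ is bounded in $\R^n$ and
satisfies $\Mp u\ge-C_0$ and $\Mm u\le C_0$ in $B_1$, then
\[
\|u\|_{C^\alpha(B_{1/2})}\le C\Big(\sup_{\R^n}|u|+C_0\Big).
\]
\end{thm}

\begin{proof}
We will choose a small universal $\eta$, and then $\alpha<\sigma_0/2$. Given
$x_1\in B_{1/2}$, we replace $u$ by $u(x_1+z/2)/(2\sup|u|+C_0/\eta)$. Then $|u|\le1/2$
and $C_0\le\eta$, and we have to show that $|u(z)-u(0)|\le C|z|^\alpha$. For this it
suffices to find nested closed intervals $J_k$, $k\in\mathbb Z$, of length
$7^{-\alpha k}$, such that $u(B_{7^{-k}})\subset J_k$. For $k\le0$ we take them centered
at $0$.

Suppose that they have been found up to some $k\ge0$. Let $v(z)=\ell(u(7^{-k}z))$, where
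$\ell$ is one of the two affine maps of $J_k$ onto $[0,1]$, chosen so that $v\ge1/2$ in
at least half of $B_{1/7}$. In $B_1$ we have $0\le v\le1$ and
$\Mm v\le7^{k(\alpha-\sigma)}\eta\le\eta$. If $7^{j-1}\le|z|<7^j$ with $j\ge1$, then
$v(z)$ belongs to $\ell(J_{k-j})$, an interval of length $7^{\alpha j}$ that contains
$[0,1]$. Hence $v^-(z)\le|7z|^\alpha-1$ outside $B_1$. By Remark \ref{r:tail},
\[
\Mm(v^+)\le\eta+C\int_{|z|\ge1}\frac{|7z|^\alpha-1}{|z|^{n+\sigma_0}}\dd z\le2\eta
\qquad\text{in }B_{6/7},
\]
provided that $\alpha$ is small in terms of $\eta$.

Theorem \ref{t:weak} for $v^+$, with $\rho=1/7$ and $s=1/4$, gives
$\inf_{B_{1/7}}v+2\eta\ge c$ with $c$ universal. We take $\eta=c/3$, so that
$\eta\le v\le1$ in $B_{1/7}$. If $\alpha$ is also so small that $7^{-\alpha}\ge1-\eta$, we
can continue with $J_{k+1}=\ell^{-1}([1-7^{-\alpha},1])$.
\end{proof}

\section{Harnack inequality}

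We combine Theorems \ref{t:weak} and \ref{t:holder}. If a solution is very large at a
well chosen point, then it is large in a ball around that point, and the weak Harnack
inequality limits the size of such a ball.

\begin{thm}\label{t:harnack}
Let $u\ge0$ in $\R^n$, and let $\Mp u\ge-C_0$ and $\Mm u\le C_0$ in $B_2$. Then
\[
\sup_{B_{1/2}}u\le C\big(u(0)+C_0\big).
\]
\end{thm}

\begin{proof}
It is enough to prove this when the inequalities hold in $B_6$. Indeed, that version,
rescaled to the balls $B_{3/2}(x)$ with $x\in B_{1/2}$, gives $u(x')\le C(u(x)+C_0)$ for
$|x'-x|<1/8$, and four such steps lead from the origin to any point of $B_{1/2}$. We may
also assume that $u(0)\le1$ and $C_0\le1$.

First we bound the tail of $u$, as in \cite{CS}. Fix $\zeta\in C_c^\infty(B_1)$ with
$0\le\zeta\le1$ and $\zeta(0)=1$. The function $u-2\zeta$ is negative at the origin and
nonnegative outside $B_1$. So it attains a global minimum $-b<0$ at some $y\in B_1$. We
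apply \eqref{e:gap} to $\varphi=2\zeta-b$. Using \eqref{e:bound}, $\varphi\le2$ and
$|z-y|\le1+|z|$, we obtain
\begin{equation}\label{e:tail}
(2-\sigma)\int_{\R^n}\frac{u(z)}{(1+|z|)^{n+\sigma}}\dd z\le C .
\end{equation}

Let $\gamma=n/\eps\ge n$, and let $x_1\in B_1$ maximize $(1-|x|)^\gamma u(x)$ over
$\overline B_1$. Put $H=u(x_1)$ and $r=(1-|x_1|)/2$. The theorem will follow if we show
that $Hr^\gamma\le C$. This is clear if $H\le r^{-n}$, so we assume that $H>r^{-n}$.

The choice of $x_1$ implies that $u\le2^\gamma H$ in $B_r(x_1)$. For $x\in B_{r/2}(x_1)$
and $z\notin B_r(x_1)$ we have $|z-x|\ge r(1+|z|)/5$. By Remark \ref{r:tail} and
\eqref{e:tail}, the function equal to $u$ in $B_r(x_1)$ and to zero elsewhere satisfies
both extremal inequalities in $B_{r/2}(x_1)$, with $Cr^{-n-\sigma}$ in place of $C_0$.
Theorem \ref{t:holder}, rescaled to this ball, gives
\[
|u(x)-H|\le C\Big(\frac{|x-x_1|}r\Big)^\alpha(H+r^{-n})
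\le C\Big(\frac{|x-x_1|}r\Big)^\alpha H\qquad\text{in }B_{r/4}(x_1).
\]
Hence $u>H/2$ in a ball $B_{cr}(x_1)\subset B_1$. Theorem \ref{t:weak} now yields
$r^n\le CH^{-\eps}$, that is, $Hr^\gamma\le C$.
\end{proof}

\section{$C^{1+\alpha}$ estimates}\label{s:c1a}

Given $\rho_0>0$ and $C_*>0$, let $\LI_1$ consist of the operators in $\LI_0$ whose
kernels satisfy
\begin{equation}\label{e:L1}
\int_{|z|\ge\rho_0}|K(z)-K(z-h)|\dd z\le C_*|h|\qquad\text{for }|h|<\rho_0/2 .
\end{equation}
The following proof is the argument of \cite{CC,CS} with incremental quotients.
Condition \eqref{e:L1} controls their contribution from outside the domain.

\begin{thm}\label{t:c1a}
There are universal $\rho_0>0$ and $\alpha>0$ with the following property. If $I$ is
elliptic with respect to $\LI_1$, $u$ is bounded in $\R^n$, and $Iu=0$ in $B_1$, then
\[
\|u\|_{C^{1,\alpha}(B_{1/2})}\le C\sup_{\R^n}|u| ,
\]
where $C$ depends only on $n$, $\lambda$, $\Lambda$, $\sigma_0$ and $C_*$.
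\end{thm}

The statement in \cite{CS} has the additional term $C|I0|$ on the right, which is not
needed.

\begin{proof}
Here constants may depend on $C_*$, and we write $U=\sup|u|$. Take $\alpha$ from Theorem
\ref{t:holder}, decreased if necessary so that $1/\alpha$ is not an integer. Let
$k=\lceil1/\alpha\rceil$ and $\rho_0=1/(10(k+1))$.

Suppose that $\|u\|_{C^{0,\gamma}(B_R)}\le CU$ for some $\gamma\in[0,1]$ and
$R\in[3/5,1]$. For $\gamma=0$ this means just the bound for $|u|$. Let
$\chi\in C_c^\infty(B_R)$ be a cutoff function equal to $1$ in $B_{R-\rho_0}$. For
$0<|h|<\rho_0/2$ write $D_hv=|h|^{-\gamma}(v(\cdot+h)-v)$. Then $|D_h(\chi u)|\le CU$ in
$\R^n$. The remainder $w=D_h((1-\chi)u)$ vanishes in $B_{R-2\rho_0}$. For $x$ in that ball
and $L\in\LI_1$, a change of variables and \eqref{e:L1} give
\[
|Lw(x)|=\frac2{|h|^\gamma}\left|\int_{|z|\ge\rho_0}\big((1-\chi)u\big)(x+z)\,
\big(K(z-h)-K(z)\big)\dd z\right|\le2C_*U .
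\]
By Lemma \ref{l:diff}, $\Mp_{\LI_1}D_hu\ge0$ and $\Mm_{\LI_1}D_hu\le0$ in
$B_{R-2\rho_0}$. Remark \ref{r:tail} and the inclusion $\LI_1\subset\LI_0$ then show that
\[
\Mp D_h(\chi u)\ge-2C_*U,\qquad\Mm D_h(\chi u)\le2C_*U\qquad\text{in }B_{R-2\rho_0}.
\]
Applying Theorem \ref{t:holder} in balls of radius $\rho_0$, we find
\begin{equation}\label{e:quot}
\|D_hu\|_{C^\alpha(B_{R-3\rho_0})}\le CU .
\end{equation}

Let $\omega(s)$ be the supremum of $|u(x+h)-u(x)|$ over $x\in B_{R-4\rho_0}$ and $|h|=s$.
For such $x$ and $|h|<\rho_0/2$, \eqref{e:quot} gives
$|u(x+2h)-2u(x+h)+u(x)|\le CU|h|^{\gamma+\alpha}$. Therefore
\[
\omega(s)\le\tfrac12\,\omega(2s)+CUs^{\gamma+\alpha}\qquad\text{for }s<\rho_0/2 .
\]
We iterate this until the argument reaches $\rho_0/2$, and then use $\omega\le2U$. If
$\gamma+\alpha\ne1$, summing the geometric series gives
$\omega(s)\le CUs^{\min(\gamma+\alpha,1)}$. So our assumption holds again, with exponent
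$\min(\gamma+\alpha,1)$ and radius $R-4\rho_0$.

Starting from $\gamma=0$ and $R=1$, we reach $\gamma=1$ after $k$ steps, with
$R=1-4k\rho_0$. Now \eqref{e:quot} bounds the difference quotients of $u$ in
$C^\alpha(B_{3/5})$. We let $h\to0$ along the coordinate directions and conclude by the
Arzel\`a--Ascoli theorem.
\end{proof}

\end{document}
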